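\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cantor}{\mathfrak{C}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of finite presentability]{An elementary proof of the finite presentability criterion for twisted Brin--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

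\begin{abstract}
For a faithful action of a group $G$ on a set $S$, Zaremsky showed that the twisted Brin--Thompson group $SV_G$ has a finite presentation exactly when $G$ has one, point stabilizers are finitely generated, and pairs of points fall into finitely many orbits. We give a short proof of both implications by generators and relations. No complexes are involved, and the only result we quote is that Thompson's group $V$ is finitely presented. The argument also produces a presentation of $SV_G$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

To a faithful action of a group $G$ on a set $S$, Belk and Zaremsky \cite{belk22} associated a simple group $SV_G$ containing $G$, the twisted Brin--Thompson group. When $G$ is trivial and $S$ is finite this is one of Brin's groups $nV$ \cite{brin04}, and when $S$ is a point it is Thompson's group $V$. Whether $SV_G$ is finitely presented depends on the following property of the action, called \emph{type~(A)} in \cite{zaremsky24}.

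\begin{quote}
\textbf{(A):} $G$ is finitely presented and acts faithfully, with finitely generated point stabilizers and with finitely many orbits on the two-element subsets of $S$.
\end{quote}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{zaremsky24}.

\begin{maintheorem}[Zaremsky]\label{thrm:main}
A faithful action of a group $G$ on a set $S$ is of type~(A) if and only if $SV_G$ is finitely presented.
\end{maintheorem}

This theorem has become a standard way to embed groups into finitely presented simple groups. For instance, it is the last step in the recently announced proof of the Boone--Higman conjecture \cite{openai26}. Fournier-Facio, Wu and Zaremsky have extended it to non-faithful actions \cite{ffwz26}.

The harder implication is that (A) is sufficient. The proof in \cite{zaremsky24} starts from the Stein complex of \cite{belk22}, and needs its contractibility, the connectivity of its descending links, and a description of its cell stabilizers. A nerve argument then produces a simply connected cocompact subcomplex. The edge stabilizers there are not known to be finitely generated, so a new criterion for finite presentability is required as well.

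We use none of these ingredients. An element $h$ of $SV_G$ has a shrunken copy $h_w$, called a deferment, for each binary word $w$. If taking deferments is allowed as an operation, then $SV_G$ is governed by $G$, one baker's map for each point of $S$, and two families of relations, \eqref{eq:twist} and \eqref{eq:cross} below. Condition~(A) visibly reduces these families to finite ones. Since all the $h_w$ with $w$ non-empty are conjugate under $V$, allowing deferments costs only finitely many more generators and relations (Proposition~\ref{prop:deferment}). Finally, a diamond lemma argument shows that no further relations are needed. Stabilizers of pairs never come up. For the necessity of (A) we keep the map to $\Z\wr_S G$ used in \cite{zaremsky24}, where the idea is attributed to Belk, but we replace the appeal to Alonso's theorem on quasi-retracts \cite{alonso94} by an ordinary retraction of groups.

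Several of our tools have a history. Baker's maps and the cross relation come from Brin's work on $2V$ \cite{brin04,brin05}; see \cite{hennig12,quick19} for presentations of $nV$. The groupoid forms of \eqref{eq:twist} and \eqref{eq:cross} appear in \cite{belk22} and \cite[Section~2]{ffwz26}. Generators indexed by binary words, subject to relations like (D2) and (D3) below, were used by Dehornoy for $F$ and $V$ \cite{dehornoy05}, and deferred generators and relations occur in de Witt and Elliott's finite presentations of Thompson monoids \cite{dewitt23}. The induction in Lemma~\ref{lem:diamond} is that of Newman's lemma \cite{newman42}. Our contribution is to isolate Proposition~\ref{prop:deferment} and to show that these tools suffice for Theorem~\ref{thrm:main}.

\medskip

Section~\ref{sec:tbt} fixes notation, and Section~\ref{sec:retract} proves that (A) is necessary. Section~\ref{sec:defer} contains the general result on deferments. In Section~\ref{sec:atlas} we prove that (A) is sufficient, and read off a presentation.

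%-------------------------------------------------
\section{Twisted Brin--Thompson groups and charts}\label{sec:tbt}

Throughout, $G$ acts faithfully on $S$. We assume $S\ne\emptyset$, since otherwise $G$ and $SV_G$ are trivial. Maps are composed from right to left. A \emph{word} is a finite binary sequence, and $\varnothing$ is the empty word.

Put $\Cantor\coloneqq\{0,1\}^\N$ and $X\coloneqq\Cantor^S$, and regard $G$ as a group of homeomorphisms of $X$ via $(g\kappa)(s)=\kappa(g^{-1}s)$. For $s\in S$ and a word $w$, let $e_{s,w}\colon X\to X$ prepend $w$ to the coordinate $s$. For $g\in G$ and $s\ne t$ we have
\begin{equation}\label{eq:charts}
e_{s,u}e_{s,w}=e_{s,uw},\qquad e_{s,u}e_{t,w}=e_{t,w}e_{s,u},\qquad g\,e_{s,w}=e_{gs,w}\,g.
\end{equation}

\begin{definition}[Chart, brick, depth]
A \emph{chart} is an injection $X\to X$ of the form $m=\big(\prod_{s}e_{s,\psi(s)}\big)g$, where $g\in G$ and only finitely many of the words $\psi(s)$ are non-empty. Its image $mX$ is a \emph{brick}. The \emph{depth} of $m$, or of $mX$, is the function $s\mapsto|\psi(s)|$. Depths are compared pointwise.
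\end{definition}

The brick $mX$ determines $\psi$, and then $m$ determines $g$. By \eqref{eq:charts} the charts form a monoid $M$. If $m'X\subseteq mX$ then $m'\in mM$, and if $m'X=mX$ then $m'=mg$ for a unique $g\in G$. A non-empty intersection of two bricks is a brick, whose depth is the maximum of their depths.

\begin{definition}[Twisted Brin--Thompson group \cite{belk22}]\label{def:tbt}
A homeomorphism $h$ of $X$ belongs to $SV_G$ if there are charts $m_1,\dots,m_k$ whose bricks partition $X$, such that each $hm_i$ is a chart.
\end{definition}

In this case $hm$ is a chart for every chart $m$ of large enough depth, as such an $m$ lies in some $m_iM$.

When $S$ is a point we get Thompson's group $V$, acting on $\Cantor$, and the bricks are the \emph{cones} $w\Cantor$. Two words are \emph{incomparable} if their cones are disjoint, and a \emph{code} is a finite set of words whose cones partition $\Cantor$. We say that $v\in V$ \emph{carries} $u$ to $w$ if $v(u\xi)=w\xi$ for all $\xi\in\Cantor$. Every bijection between two codes is realized in this way by a unique element of $V$, and every element of $V$ arises from such a bijection.

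\begin{cit}[Thompson; see {\cite[Section~6]{cfp96}}]\label{cit:V}
The group $V$ is finitely presented.
\end{cit}

We will twice use that a retract of a finitely presented group is finitely presented. Indeed, if $r$ is the retraction, it suffices to add the relation $y=r(y)$ for each generator $y$.

%-------------------------------------------------
\section{Retractions}\label{sec:retract}

Here we prove the easier half of Theorem~\ref{thrm:main}.

\begin{proposition}\label{prop:necessary}
Finite presentability of $SV_G$ implies (A).
\end{proposition}

Let $W\coloneqq\Z\wr_S G$ be the semidirect product of the free abelian group on $\{z_s\mid s\in S\}$ with $G$, where $gz_sg^{-1}=z_{gs}$. The proposition is the combination of the next two lemmas.

\begin{lemma}
If $SV_G$ is finitely presented, then $W$ is a retract of a finitely presented group, and hence is finitely presented.
\end{lemma}

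\begin{proof}
By \eqref{eq:charts} there is a monoid homomorphism $\delta\colon M\to W$ with $\delta(e_{s,w})=z_s^{|w|}$ and $\delta(g)=g$. For $h\in SV_G$ and $\kappa\in X$, pick a chart $m$ such that $\kappa\in mX$ and $hm$ is a chart, and set
\[
\rho(h,\kappa)\coloneqq\delta(hm)\delta(m)^{-1}.
\]
This does not depend on $m$: it is unchanged when $m$ is multiplied on the right by a chart, and any two choices have a common right multiple because their bricks meet. Taking $m$ deep enough gives $\rho(h'h,\kappa)=\rho(h',h\kappa)\rho(h,\kappa)$. Also, $\rho(h,-)$ takes only finitely many values, being constant on each brick $m_iX$ from Definition~\ref{def:tbt}.

Fix $v\in V$ carrying $0$ to $00$. Let $\zeta\colon W\to SV_G$ be the homomorphism that is the identity on $G$ and lets $z_s$ act as $v$ on the coordinate $s$. Its image fixes the point $\kappa_0$ all of whose digits are $0$, so $x\mapsto\rho(\zeta(x),\kappa_0)$ is an endomorphism of $W$. This endomorphism fixes $G$ pointwise, and it fixes $z_s$ since $\zeta(z_s)e_{s,0}=e_{s,00}$. Hence it is the identity.

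Now let $\langle Y\mid R\rangle$ be a finite presentation of $SV_G$, and let $F$ be the free group whose basis is the finite set $\rho(Y\times X)$. Each $y\in Y$ permutes $X\times F$ by
\[
y(\kappa,f)\coloneqq(y\kappa,\rho(y,\kappa)f).
\]
A relator $r\in R$ then acts by $(\kappa,f)\mapsto(\kappa,f_{r,\kappa}f)$, where $f_{r,\kappa}\in F$ is no longer than $r$ and maps to $\rho(1,\kappa)=1$ in $W$. By the length bound there are only finitely many elements $f_{r,\kappa}$. Killing them gives a finitely presented quotient $\widetilde W$ of $F$, with a homomorphism $q\colon\widetilde W\to W$. The displayed formula now defines an action of $SV_G$ on $X\times\widetilde W$, of the form $h(\kappa,f)=(h\kappa,\widetilde\rho(h,\kappa)f)$ with $q\circ\widetilde\rho=\rho$. Therefore $x\mapsto\widetilde\rho(\zeta(x),\kappa_0)$ is a homomorphism $W\to\widetilde W$ that is right inverse to $q$.
\end{proof}

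The second lemma is due to Cornulier \cite[Theorem~1.1]{cornulier06}. We include a proof for completeness.

\begin{lemma}
Finite presentability of $W$ implies (A).
\end{lemma}

\begin{proof}
The group $G$ is a retract of $W$, so it is finitely presented. Since $W$ maps onto the free abelian group on $G\backslash S$, there is a finite set $S_0$ of orbit representatives. We obtain $W$ from the free product of $G$ and the free group on $\{z_s\mid s\in S_0\}$ by imposing two kinds of relations: $z_s$ commutes with each element of $\Stab_G(s)$, and any two $G$-conjugates of these generators commute. As $W$ is finitely presented, finitely many of these relations suffice.

The relations of the first kind that we keep say that $z_s$ centralizes a finitely generated subgroup $H_s\le\Stab_G(s)$. Thus $W=L\rtimes G$, where $L$ is presented with generating set $\widetilde S\coloneqq\bigsqcup_{s\in S_0}G/H_s$ and one commutator for each pair in a set $E$ of two-element subsets of $\widetilde S$, and $E$ consists of finitely many $G$-orbits. Distinct elements of $\widetilde S$ are distinct in $L$, as one sees by abelianizing. So the natural map $\widetilde S\to S$ is a bijection, that is, $H_s=\Stab_G(s)$. If some pair were missing from $E$, then killing all other generators would map the abelian group $L$ onto a free group of rank two. Hence $E$ contains all pairs.
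\end{proof}

%-------------------------------------------------
\section{Finite presentability from deferments}\label{sec:defer}

For $v\in V$ and a word $w$, let $v_w\in V$ send $w\xi$ to $w\,v(\xi)$ and fix everything outside $w\Cantor$. We axiomatize this operation.

\begin{definition}[$V$-group, deferment]
A \emph{$V$-group} is a group $\Gamma$ with a homomorphism $V\to\Gamma$, which we suppress from the notation, and an endomorphism $\gamma\mapsto\gamma_w$ for each word $w$, called \emph{deferment} to $w$. These must agree with the above on elements of $V$, and satisfy the following for all $\gamma,\gamma'\in\Gamma$:
\begin{enumerate}[label=(D\arabic*)]
\item $\gamma_\varnothing=\gamma$ and $(\gamma_w)_u=\gamma_{uw}$;
\item $\gamma_u\gamma'_w=\gamma'_w\gamma_u$ whenever $u$ and $w$ are incomparable;
\item $v\gamma_u=\gamma_wv$ whenever $v\in V$ carries $u$ to $w$.
\end{enumerate}
A \emph{morphism} of $V$-groups is a homomorphism respecting the maps from $V$ and the deferments.
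\end{definition}

Clearly $V$ is a $V$-group. So is $SV_G$, as follows. Fix $o\in S$ from now on, let $V$ act on the coordinate $o$, and define $h_w$ to satisfy $h_we_{o,w}=e_{o,w}h$ and to fix everything outside $e_{o,w}X$.

We can define $V$-groups by generators and relations. Given a set $A$, form the group $\Phi(A)$ by adjoining to $V$ a symbol $a_w$ for each $a\in A$ and each word $w$, subject to
\begin{align}
a_ua'_w&=a'_wa_u &&\text{if $u$ and $w$ are incomparable,}\label{eq:commute}\\
va_u&=a_wv &&\text{if $v\in V$ carries $u$ to $w$.}\label{eq:carry}
\end{align}
The substitution $v\mapsto v_u$, $a_w\mapsto a_{uw}$ preserves these relations, so it defines deferment to $u$. It is enough to check (D1)--(D3) on generators. There each instance is trivial, holds in $V$, or is a defining relation; for the mixed case of (D2), note that $v_u$ carries every word incomparable with $u$ to itself. So $\Phi(A)$ is a $V$-group. We identify $a$ with $a_\varnothing$.

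For $R\subseteq\Phi(A)$, let $\langle A\mid R\rangle_V$ be the quotient of $\Phi(A)$ by the normal closure of all the $r_w$ with $r\in R$. By (D1) this is again a $V$-group. By construction, any map from $A$ to a $V$-group under which the relators $R$ become trivial extends to a morphism on $\langle A\mid R\rangle_V$.

\begin{proposition}\label{prop:deferment}
If $A$ and $R$ are finite, then $\langle A\mid R\rangle_V$ is finitely presented as a group.
\end{proposition}

\begin{proof}
Any two non-empty clopen subsets of $\Cantor$ can be cut into the same number of cones. Applying this to complements, we see that $V$ can carry $0$ to any non-empty word, and can carry one of the pairs $(0,1)$ and $(00,1)$ to any given pair of incomparable words.

Adjoin to $V$ only the symbols $a_\varnothing$ and $a_0$ for $a\in A$, and require that $a_0$ commute with the deferment $y_1$ for each $y$ in a finite generating set of $V$. These relations are instances of \eqref{eq:carry}, and the resulting group is finitely presented by Citation~\ref{cit:V}. In it, for $w\ne\varnothing$, put $a_w\coloneqq va_0v^{-1}$ where $v$ carries $0$ to $w$. Two choices of $v$ differ on the right by an element fixing $0\Cantor$ pointwise. Such an element is a product of the $y_1^{\pm1}$, so $a_w$ is well defined. This gives \eqref{eq:carry} when $u$ and $w$ are non-empty, and the only other case is $u=w=\varnothing$, $v=1$. So the group defined by the relations \eqref{eq:carry} alone is finitely presented.

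In this group, every relation \eqref{eq:commute} is conjugate to one of the finitely many with $(u,w)=(0,1)$ or $(00,1)$. Hence $\Phi(A)$ is finitely presented. Finally, by (D3), each $r_w$ with $w\ne\varnothing$ is conjugate in $\Phi(A)$ to $r_0$, so it suffices to kill $r$ and $r_0$ for $r\in R$.
\end{proof}

%-------------------------------------------------
\section{Baker's maps and atlases}\label{sec:atlas}

In this section the action is of type~(A). We construct a finitely presented group $\Gamma$ and then show that $SV_G$ is a retract of it.

\subsection{The relations}

In any $V$-group, $\Delta(\gamma)\coloneqq\gamma_0\gamma_1$ is an endomorphism by (D2). Let $\pi\in V$ carry $ij$ to $ji$ for all $i,j\in\{0,1\}$. By (D2) and (D3), $\pi$ commutes with $\Delta^2(\gamma)=\gamma_{00}\gamma_{01}\gamma_{10}\gamma_{11}$. For $s\in S$, the \emph{baker's map} $\beta(s)\in SV_G$ is defined by $\beta(s)e_{o,i}=e_{s,i}$ for $i=0,1$. It moves the first digit of the coordinate $o$ to the front of the coordinate $s$.

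\begin{lemma}\label{lem:Gamma}
There is a $V$-group $\Gamma$, finitely presented as a group, with a homomorphism $G\to\Gamma$ (also suppressed) and elements $b(s)$ for $s\in S$, such that
\begin{align}
g\,b(s)&=b(gs)\,\Delta(g) &&\text{for all $g\in G$ and $s\in S$,}\label{eq:twist}\\
b(s)\,\Delta(b(t))&=b(t)\,\Delta(b(s))\,\pi &&\text{for all $s\ne t$ in $S$.}\label{eq:cross}
\end{align}
Moreover, there is a morphism $p\colon\Gamma\to SV_G$ with $p(g)=g$ and $p(b(s))=\beta(s)$.
\end{lemma}

\begin{proof}
By (A) there are finitely many orbits of ordered pairs, and hence of points. Let $S_0$ be a set of representatives for $G\backslash S$. As $V$-group generators take a finite generating set of $G$ and symbols $b(s)$ for $s\in S_0$. Impose a finite set of defining relations of $G$, and impose \eqref{eq:twist} for each $s\in S_0$ and each $g$ in a finite generating set of $\Stab_G(s)$.

Now $g*\gamma\coloneqq g\gamma\Delta(g)^{-1}$ is an action of $G$ on the underlying set of the resulting $V$-group, in which $\Stab_G(s)$ fixes $b(s)$ for $s\in S_0$. So $b$ extends to an equivariant map on all of $S$, and equivariance is precisely \eqref{eq:twist}. It follows that
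\[
b(gs)\,\Delta(b(gt))=g\cdot b(s)\,\Delta(b(t))\cdot\Delta^2(g)^{-1}.
\]
Since $\pi$ commutes with $\Delta^2(g)$, the relation \eqref{eq:cross} for $(s,t)$ implies the one for $(gs,gt)$. Impose it for one pair from each orbit, and call the result $\Gamma$. This is finitely presented by Proposition~\ref{prop:deferment}.

To get $p$, we check the relations in $SV_G$ with $\beta$ in place of $b$. By \eqref{eq:charts}, precomposing either side of \eqref{eq:twist} with $e_{o,i}$ gives $e_{gs,i}\,g$, and precomposing either side of \eqref{eq:cross} with $e_{o,ij}$ gives $e_{s,i}e_{t,j}$.
\end{proof}

\subsection{The retraction}

An element of $SV_G$ is described by two lists of charts, so we lift such lists to $\Gamma$.

\begin{definition}[Atlas, move, label]
An \emph{atlas} is a function $\alpha\colon P\to M$, where $P$ is a code and $X$ is the disjoint union of the bricks $\alpha(w)X$ for $w\in P$. There are three kinds of \emph{moves} from $\alpha$ to a new atlas $\alpha'$, each with a \emph{label} in $\Gamma$.
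\begin{itemize}
\item \emph{Reindex}, with label $v$: given $v\in V$ realizing a bijection from a code $Q$ to $P$, define $\alpha'$ on $Q$ by $\alpha'(u)\coloneqq\alpha(w)$, where $v$ carries $u$ to $w$.
\item \emph{Twist} at $w\in P$ by $g\in G$, with label $g_w$: set $\alpha'(w)\coloneqq\alpha(w)g$.
\item \emph{Split} at $w\in P$ along $s\in S$, with label $b(s)_w$: replace $w$ by $w0$ and $w1$, and set $\alpha'(wi)\coloneqq\alpha(w)e_{s,i}$.
\end{itemize}
Twists and splits leave the other charts alone. A \emph{path} is a finite sequence of consecutive moves, and its label is the product of their labels from left to right.
\end{definition}

Note that paths are directed: a split cannot be undone. An atlas has \emph{depth at most $n$} if all its charts do, and it is a \emph{grid} of depth $n$ if all its charts have depth exactly $n$. There are grids of every depth, since there are codes of every positive size.

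\begin{lemma}[Refinement]\label{lem:refine}
There is a path from any atlas of depth at most $n$ to any grid of depth $n$. In particular, any two atlases have paths to a common grid.
\end{lemma}

\begin{proof}
By \eqref{eq:charts}, splitting the chart $\big(\prod_s e_{s,\psi(s)}\big)g$ along $g^{-1}t$ halves its brick in the coordinate $t$. So we can split until every brick has depth $n$. The bricks are now those of the grid, and a reindexing followed by twists makes the charts agree.
\end{proof}

\begin{lemma}[Diamond]\label{lem:diamond}
Two paths from $\alpha$ to $\omega$ have the same label, which we denote by $\ell(\alpha,\omega)$.
\end{lemma}

\begin{proof}
Call paths \emph{equivalent} if they have the same start, end and label.

\emph{Step 1: paths without splits.} If $v$ carries $u$ to $w$ then $g_wv=vg_u$, so reindexings can be moved in front of twists. Consecutive reindexings combine, twists at the same word combine, and twists at different words commute by (D2). So a path without splits is equivalent to one reindexing followed by one twist at each word. The bricks of $\alpha$ and $\omega$ determine this reindexing, and their charts then determine the twists. This proves the lemma for such paths.

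\emph{Step 2: a path containing a split is equivalent to one beginning with a split.} A reindexing or twist followed by a split has as its label the left side of one of the identities
\begin{align*}
v\,b(s)_u&=b(s)_w\,v &&\text{($v$ carries $u$ to $w$),}\\
g_u\,b(s)_w&=b(s)_w\,g_u &&\text{($u$ and $w$ incomparable),}\\
g_w\,b(s)_w&=b(gs)_w\,g_{w0}\,g_{w1}.
\end{align*}
These hold by (D3), (D2) and the deferment of \eqref{eq:twist}, respectively. Each right side describes a path with the same start and end that begins with a split; in the last case this is because $ge_{s,i}=e_{gs,i}g$. So the first split of a path can be moved to the front, one place at a time.

\emph{Step 3: induction.} Appending the same path to both of the given ones, we may assume that $\omega$ is a grid, say of depth $n$. Moves only subdivide bricks, so every atlas with a path to $\omega$ has depth at most $n$. Both paths contain the same number $k$ of splits, namely the number of charts of $\omega$ minus that of $\alpha$. We induct on $k$, the case $k=0$ being Step~1.

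Let $k>0$. By Step~2 we may assume that the first path begins with a split $\alpha\to\alpha_1$ at $u$ along $s$, and the second with a split $\alpha\to\alpha_2$ at $w$ along $t$. We claim that these two splits extend to equivalent paths $\alpha\to\alpha_1\to\alpha_3$ and $\alpha\to\alpha_2\to\alpha_3$.
\begin{itemize}
\item If $u=w$ and $s=t$, take $\alpha_3=\alpha_1=\alpha_2$.
\item If $u\ne w$, follow each split by the other. The labels agree by (D2).
\item If $u=w$ and $s\ne t$, split $\alpha_1$ at $w0$ and $w1$ along $t$. Split $\alpha_2$ at $w0$ and $w1$ along $s$, and then reindex by $\pi_w$. Both routes put the chart $\alpha(w)e_{s,i}e_{t,j}$ at $wij$, and their labels are the two sides of \eqref{eq:cross} deferred to $w$.
\end{itemize}
In each case, every brick of $\alpha_3$ is the intersection of a brick of $\alpha_1$ with a brick of $\alpha_2$. So $\alpha_3$ has depth at most $n$, and Lemma~\ref{lem:refine} provides a path $\alpha_3\to\omega$. By induction, the remainders of the two given paths are equivalent to $\alpha_1\to\alpha_3\to\omega$ and $\alpha_2\to\alpha_3\to\omega$ respectively. Hence the given paths are equivalent.
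\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:Gamma}, it remains to find a homomorphism $\sigma\colon SV_G\to\Gamma$ with $p\circ\sigma=\id$.

Let $\iota$ be the atlas with code $\{\varnothing\}$ and chart $\id_X$. For an atlas $\alpha$, choose a grid $\omega$ to which it has a path, and put $\lambda(\alpha)\coloneqq\ell(\iota,\omega)\ell(\alpha,\omega)^{-1}$. This does not change when $\omega$ is moved along a path, so by Lemma~\ref{lem:refine} it is independent of $\omega$. It follows that
\begin{equation}\label{eq:lambda}
\lambda(\alpha')=\lambda(\alpha)\gamma\quad\text{for every move $\alpha\to\alpha'$ with label $\gamma$.}
\end{equation}

Given $h\in SV_G$, choose an atlas $\alpha$ such that $h\alpha\colon w\mapsto h\circ\alpha(w)$ is also an atlas. Any deep enough grid will do. Put
\[
\sigma(h)\coloneqq\lambda(h\alpha)\lambda(\alpha)^{-1}.
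\]
If $\alpha\to\alpha'$ is a move, then $h\alpha\to h\alpha'$ is a move with the same label, so by \eqref{eq:lambda} the atlases $\alpha$ and $\alpha'$ give the same value. By Lemma~\ref{lem:refine}, $\sigma(h)$ is therefore independent of $\alpha$. Choosing $\alpha$ so that $h\alpha$ and $h'h\alpha$ are both atlases, we get
\[
\sigma(h'h)=\lambda(h'h\alpha)\lambda(h\alpha)^{-1}\cdot\lambda(h\alpha)\lambda(\alpha)^{-1}=\sigma(h')\sigma(h).
\]

Finally, for an atlas $\alpha\colon P\to M$, define $\overline\alpha\in SV_G$ by $\overline\alpha\,e_{o,w}=\alpha(w)$ for $w\in P$. In $SV_G$ we have $ve_{o,u}=e_{o,w}$ when $v$ carries $u$ to $w$, as well as $g_we_{o,w}=e_{o,w}g$ and $\beta(s)_we_{o,wi}=e_{o,w}e_{s,i}$. These say that $\overline{\alpha'}=\overline\alpha\,p(\gamma)$ for each move $\alpha\to\alpha'$ with label $\gamma$. As $\overline\iota=1$, we conclude that $p(\lambda(\alpha))=\overline\alpha$, and so $p(\sigma(h))=\overline{h\alpha}\;\overline\alpha^{\,-1}=h$.
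\end{proof}

\begin{remark}[A presentation]
If we add the relation $b(o)=1$ to $\Gamma$, as we may since $\beta(o)=1$, then $p$ becomes an isomorphism. To see this, for a code $P$ let $\epsilon_P$ be the atlas $w\mapsto e_{o,w}$. It is reached from $\iota$ by splits along $o$, so $\lambda(\epsilon_P)=1$. The group $\Gamma$ is generated by the elements $v$, $g_w$ and $b(s)_w$. Each such $\gamma$ labels a move from some $\epsilon_P$, and this move ends at $p(\gamma)\epsilon_Q$ for some code $Q$. Thus $\sigma(p(\gamma))=\gamma$ by \eqref{eq:lambda}.

So, as a $V$-group, $SV_G$ is generated by $G$ and the $b(s)$, subject to the relations of $G$, \eqref{eq:twist}, \eqref{eq:cross} and $b(o)=1$. The proofs of Lemma~\ref{lem:Gamma} and Proposition~\ref{prop:deferment} turn this into an ordinary finite presentation.
\end{remark}

\end{document}
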